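\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{ithm}{Theorem}
\renewcommand{\theithm}{\Alph{ithm}}
\newtheorem*{question}{Question}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Qp}{{\Q_p}}
\newcommand{\Zp}{{\Z_p}}
\newcommand{\Fp}{{\F_p}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\Qpbar}{\overline{\Q}_p}
\newcommand{\Zpbar}{\overline{\Z}_p}
\newcommand{\Fpbar}{\overline{\F}_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\gM}{\mathfrak{M}}
\newcommand{\m}{\mathfrak{m}}
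\newcommand{\rbar}{\overline{r}}
\newcommand{\rhobar}{\overline{\rho}}
\newcommand{\sigmabar}{\overline{\sigma}}
\newcommand{\chibar}{\overline{\chi}}
\newcommand{\ellbar}{\overline{\ell}}
\newcommand{\Ubar}{\overline{U}}
\newcommand{\Vbar}{\overline{V}}
\newcommand{\cyclo}{\varepsilon}
\newcommand{\Ainf}{A_{\mathrm{inf}}}
\newcommand{\BdR}{B_{\mathrm{dR}}^+}
\newcommand{\Dcris}{D_{\mathrm{cris}}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\ur}{\mathrm{ur}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\HT}{\mathrm{HT}}
\newcommand{\Sh}{\mathrm{Sh}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GO}{GO}
\DeclareMathOperator{\Or}{O}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\diag}{diag}
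\DeclareMathOperator{\cores}{cor}

\begin{document}
\title{Crystalline lifts and Serre weights not determined by inertia}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Serre weights of a mod~$p$ Galois representation need not be determined by its restriction to the inertia group at~$p$. For each $p\ge 5$ we construct two irreducible modular representations $G_\Q\to\GSp_4(\Fpbar)$ which agree on inertia at~$p$ and have different Serre weights. For large~$p$, the corresponding local statement about crystalline lifts fails for every group with connected centre that has a simple factor not of type~$A$. For $\GL_n$ we prove a positive result for ordinary lifts.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
Let $p$ be an odd prime, and let $\rbar:G_\Q\to\GL_2(\Fpbar)$ be odd and irreducible. A basic feature of Serre's recipe~\cite{Ser87} for the weight of a modular form giving rise to~$\rbar$ is that it involves only the restriction of~$\rbar$ to the inertia group at~$p$. The same is true of the weights predicted by Buzzard, Diamond and Jarvis for Hilbert modular forms \cite[Prop.~3.13]{BDJ10}.

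This feature has been expected to persist in higher rank. For $\GL_n$ the expectation is recorded in \cite[\S1.6]{GHS18}; see also the introduction to~\cite{BGK26}. The conjectures of Herzig--Tilouine~\cite{HT13} for $\GSp_4$, and of Gee--Herzig--Savitt~\cite{GHS18} for unramified groups, concern tamely ramified representations, and take as their only input the restriction to inertia. For $\GSp_4$ they have been proved in generic cases in \cite{Lee23,LLHL25}, following work of Gee and Geraghty~\cite{GG12} on ordinary weights. For wildly ramified representations no explicit description of all the weights is available in general. As far as we know, it has not been decided for any simple group of rank greater than one whether they depend only on inertia.

Since Serre weights are governed by crystalline lifts, the problem has the following local form.

\begin{question}
Let $H$ be a split reductive group, let $K/\Qp$ be a finite extension, and let $\rhobar,\rhobar':G_K\to H(\Fpbar)$ agree on~$I_K$. If $\rhobar$ has a crystalline lift with certain regular Hodge--Tate weights, does $\rhobar'$ have one too?
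\end{question}

Our first result is that the global expectation is false for Siegel modular forms of genus two.

\begin{ithm}\label{thmA}
\emph{(Thm.~\ref{thm:global})} Suppose that $p\ge5$. There are irreducible representations $\rbar_+,\rbar_-:G_\Q\to\GSp_4(\Fpbar)$ with cyclotomic similitude character, both arising from holomorphic Siegel cusp forms of level prime to~$p$, such that the following hold.
\begin{enumerate}
\item $\rbar_+|_{I_\Qp}=\rbar_-|_{I_\Qp}$.
\item $\rbar_+$ arises from a form of weight $(p,3)$ and level prime to~$p$, and $\rbar_-$ does not.
\item $\Sym^{p-3}\Fpbar^4$ is a Serre weight of~$\rbar_+$, and is not a Serre weight of~$\rbar_-$.
\end{enumerate}
\end{ithm}

The reason is local, and is not special to $\GSp_4$: the Question has a negative answer in every Dynkin type other than~$A$.

\begin{ithm}\label{thmB}
\emph{(Thms.~\ref{thm:gsp4} and~\ref{thm:general})} Let $H$ be a split connected reductive group with connected centre, having a simple factor which is not of type~$A$. For all sufficiently large~$p$ there are representations $\rhobar_+,\rhobar_-:G_\Qp\to H(\Fpbar)$ which agree on~$I_\Qp$, and a cocharacter~$\mu$ with $0<\langle\alpha,\mu\rangle<p$ for all simple roots~$\alpha$, such that $\rhobar_+$ has a crystalline lift with Hodge--Tate cocharacter~$\mu$ and $\rhobar_-$ does not. If $H=\GSp_4$, this holds for every odd~$p$.
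\end{ithm}

We illustrate the proof in the case of $\GSp_4$. Let $\sigmabar$ be the $p$-torsion of an elliptic curve over~$\Qp$ with good ordinary reduction, and assume that $\sigmabar$ is wildly ramified. Let $\eta$ be the unramified quadratic character, and form the orthogonal direct sums
\[\rhobar_+=\sigmabar\oplus\sigmabar,\qquad \rhobar_-=\sigmabar\oplus(\sigmabar\otimes\eta).\]
Both are of the form $\sigmabar\otimes U$, where $U$ is a quadratic plane with an unramified action. In the first case Frobenius fixes the two isotropic lines of~$U$, and in the second it exchanges them. In the first case we can therefore twist one of these lines by the $(p-1)$st power of the cyclotomic character, and we obtain a symplectic crystalline lift with Hodge--Tate weights $0,1,p-1,p$.

Conversely, we show that any crystalline lift with these weights is ordinary. This rests on a congruence modulo~$p$ between inertial weights and Hodge--Tate weights. Such congruences go back to~\cite{GLS14} for small weights, and in general are due to Bhatt, Gee and Kisin~\cite{BGK26} (see also~\cite{GL24}); we give a short direct proof of the version that we need. If the lift is symplectic, then so is its ordinary flag, and the reduction of this flag picks out a Galois-stable isotropic line in~$U$. Hence $\rhobar_-$ has no such lift.

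What makes the example work is that the centraliser of inertia, which here is $\GO_2$, is disconnected, and that its component group acts without fixed points on a variety of flags. For other groups we use the action of the centraliser of a nilpotent element on the graded pieces of its Springer fibre, familiar from~\cite{KL87}. Component groups of centralisers of inertia are known to matter when the coefficient characteristic is different from~$p$; see~\cite{DHKM}. In our setting they cannot be seen in the tame case if $H^\der$ is simply connected, because the centraliser of a semisimple element is then connected. Our examples are wildly ramified, and do not contradict the conjectures of \cite{HT13,GHS18} on tame representations.

Centralisers in $\GL_n$ are always connected, and we show that this rules out the obstruction just described. Combining this with a lifting theorem of Gee, Herzig, Liu and Savitt~\cite{GHLS17}, we obtain the following.

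\begin{ithm}\label{thmC}
\emph{(Thm.~\ref{thm:gln})} Let $\rhobar,\rhobar':G_K\to\GL_n(\Fpbar)$ agree on~$I_K$, and suppose that $\rhobar$ has no tr\`es ramifi\'ee subquotient over any finite unramified extension of~$K$. Then $\rhobar$ and $\rhobar'$ have ordinary crystalline lifts in exactly the same regular weights.
\end{ithm}

We do not answer the Question for $\GL_n$ in general. One might hope to do so by showing that the existence of a crystalline lift can be tested after an unramified base change, but we show that this is already false for $\GL_4$ (Proposition~\ref{prop:basechange}).

\subsection{Notation and conventions}\label{sec:notation}
Throughout, $p$ is an odd prime and $K$ is a finite extension of~$\Qp$, with absolute Galois group~$G_K$ and inertia group~$I_K$. We fix a Frobenius element $\Frob_K\in G_K$. Galois representations are continuous.

\subsubsection{Galois representations}
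We write $\cyclo$ for the cyclotomic character and $\omega$ for its reduction, and we give $\cyclo$ the Hodge--Tate weight~$+1$. If $z$ is an element of finite order in a group, $\ur(z)$ is the unramified homomorphism taking $\Frob_K$ to~$z$. An extension of a character $\chibar:G_K\to\Fpbar^\times$ by $\chibar\omega$ is \emph{tr\`es ramifi\'ee} if its class in $H^1(G_K,\Fpbar(1))=K^\times\otimes\Fpbar$ has nonzero valuation.

\subsubsection{Reductive groups}
The letter $H$ denotes a split connected reductive group over~$\Z$, with split maximal torus and Borel subgroup $T\subset B$, and flag variety $\cB=H/B$. The quotient of any Borel subgroup $B'$ by its unipotent radical is canonically isomorphic to~$T$. If a homomorphism takes values in~$B'$, we call its composite with $B'\to T$ its \emph{diagonal part} with respect to~$B'$.

\subsubsection{Crystalline lifts}
A representation $\rho:G_K\to H(\Qpbar)$ is \emph{crystalline} if its composite with every algebraic representation of~$H$ is crystalline; it suffices to check this for one faithful representation. If $K=\Qp$, the Hodge--Tate decomposition defines a cocharacter of $H$ over the completion $C$ of~$\Qpbar$. The dominant $\mu\in X_*(T)$ conjugate to it is the \emph{Hodge--Tate cocharacter} of~$\rho$. A \emph{lift} of $\rhobar:G_K\to H(\Fpbar)$ is a representation $G_K\to H(\Zpbar)$ which reduces to~$\rhobar$.

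\section{Local obstructions to the existence of crystalline lifts}\label{sec:local}

\subsection{Inertial weights and Hodge--Tate weights}\label{subsec:congruence}
We will use the following proposition to show that certain lifts are ordinary. The congruence in part~(2) is a form of the results of \cite{GLS14,BGK26,GL24} mentioned in the introduction.

\begin{prop}\label{prop:congruence}
Let $V$ be a crystalline representation of $G_\Qp$ over~$\Qpbar$ with Hodge--Tate weights $h_1\ge\dots\ge h_n$, and let $\Vbar$ be its semisimplified reduction. Suppose that $\Vbar|_{I_\Qp}$ is a sum of powers of~$\omega$. Then there are integers $t_1,\dots,t_n\in[h_n,h_1]$ with the following properties.
\begin{enumerate}
\item $\Vbar|_{I_\Qp}\cong\bigoplus_i\omega^{t_i}$.
\item $\sum_i t_i=\sum_i h_i$, and the multisets $\{t_i\}$ and $\{h_i\}$ agree modulo~$p$.
\item If $h_1>h_2$ and some $t_i$ is equal to~$h_1$, then $V$ contains a $G_\Qp$-stable line on which $I_\Qp$ acts by~$\cyclo^{h_1}$.
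\end{enumerate}
\end{prop}

\begin{proof}
After twisting we may assume that $h_1=0$. Put $r_i=-h_i$, so that $0=r_1\le\dots\le r_n$. The hypothesis implies that $\Vbar$ is a sum of characters. We can therefore realise $V$ over a finite extension $L/\Qp$, with ring of integers~$\cO$, uniformiser~$\varpi$ and residue field~$\F$, and choose a stable lattice $\Lambda$ such that $\Lambda/\varpi$ has a complete $G_\Qp$-stable flag.

Let $\theta:\Ainf=W(\cO_C^\flat)\to\cO_C$ be Fontaine's map. Let $u,q\in\Ainf$ be the Teichm\"uller lifts of compatible systems of $p$-power roots of~$p$ and of primitive $p$-power roots of unity, respectively. Let $G_\infty\subset G_\Qp$ be the stabiliser of~$u$, and choose $\tau\in G_\Qp$ with $\tau(u)=qu$. Put
\[E=u-p,\qquad \delta=u\,(q^{1/p}-1).\]
Both $E$ and $(q-1)/(q^{1/p}-1)$ generate $\ker\theta$, so $q-1=cE(q^{1/p}-1)$ for some $c\in\Ainf^\times$. It follows that
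\[\tau(E)=(1+c\delta)E,\qquad q-1\equiv c\delta\pmod p.\]

Let $\gM$ be the covariant Breuil--Kisin module of~$\Lambda$. It is a free $\cO[[u]]$-module of rank~$n$ with a semilinear map~$\varphi$, and it has the following properties.
\begin{itemize}
\item[(a)] There is an isomorphism $\gM\otimes_{\Zp[[u]]}W(C^\flat)\cong\Lambda\otimes_\Zp W(C^\flat)$, compatible with~$\varphi$, under which $\gM$ is fixed by~$G_\infty$.
\item[(b)] The cokernel of the linearisation of $\varphi$ is killed by~$E^{r_n}$, and its elementary divisors over $L[[E]]$ are $E^{r_1},\dots,E^{r_n}$.
\item[(c)] $(\gM/u)[1/p]\cong\Dcris(V)$ as $\varphi$-modules.
\item[(d)] For the action of $G_\Qp$ given by~(a), we have $(\tau-1)\gM\subset\delta\,(\gM\otimes_{\Zp[[u]]}\Ainf)$.
\end{itemize}
Properties (a)--(c) are due to Kisin~\cite{Kis06}. For~(d) see \cite[Thm.~F.11]{EG23}, which builds on \cite[Cor.~5.10]{GLS14}.

Choose a basis of~$\gM$, and let $\Phi$ and $\Gamma$ be the matrices of $\varphi$ and~$\tau$. By~(d) we have $\Gamma=1+\delta\Theta$ with $\Theta\in M_n(\Ainf\otimes_\Zp\cO)$. As $\varphi$ and $\tau$ commute,
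\begin{equation}\label{eq:commute}\tag{$*$}
\Gamma\,\tau(\Phi)=\Phi\,\varphi(\Gamma).
\end{equation}
Extend $\theta$ to $\Ainf\otimes\cO$ using $\cO\subset\cO_C$. Let $\Theta_0$ and $c_0\ne0$ be the images of $\Theta$ and $c$ under the composite $\Ainf\otimes\cO\to\cO_C\to\Fpbar$. We compute the eigenvalues of $\Theta_0$ in two ways.

First we map~\eqref{eq:commute} to~$\BdR$. By~(b) we can write $\Phi=XDY$ with $X,Y\in\GL_n(L[[E]])$ and $D=\diag(E^{r_i})$. Then $\tau(\Phi)=X'D'Y'$, where a prime denotes the substitution of $(1+c\delta)E$ for~$E$. Thus
\[X^{-1}\Gamma X'=DM(D')^{-1},\qquad\text{where } M=Y\varphi(\Gamma)(Y')^{-1}.\]
Modulo~$E$ we have $X'\equiv X$ and $Y'\equiv Y$. We also have $\varphi(\Gamma)\equiv1$, because $\varphi(\delta)=u^p(q-1)$, and so $M\equiv1$. The $(i,j)$ entry of $DM(D')^{-1}$ is $E^{r_i-r_j}(1+c\delta)^{-r_j}M_{ij}$, which vanishes modulo~$E$ if $i>j$. Hence $\theta(\Gamma)$ is conjugate to a triangular matrix with diagonal entries $(1+\theta(c\delta))^{-r_i}$. Since $\theta(\delta)$ is a nonzero element of the maximal ideal of~$\cO_C$, the eigenvalues of $\Theta_0$ are the~$-r_ic_0$.

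Next we reduce modulo~$\varpi$. The flag in $\Lambda/\varpi$ corresponds to a flag of \'etale $\varphi$-submodules of $(\gM/\varpi)[1/u]$. Its intersection with $\gM/\varpi$ is a $\varphi$-stable flag of direct summands, and we may assume that our basis is adapted to it. Then $\Phi$ is upper triangular modulo~$\varpi$. So is~$\Gamma$, by~(a) and the $G_\Qp$-stability of the flag. After rescaling the basis, the diagonal entries of $\Phi$ modulo~$\varpi$ are of the form $a_iu^{s_i}$ with $a_i\in\F^\times$. By~(b) we have $0\le s_i\le r_n$. Also $\det\Phi$ is a unit multiple of $E^{\sum r_i}$, so $\sum s_i=\sum r_i$.

Let $g_i\in1+\delta(\cO_C^\flat\otimes_\Fp\F)$ be the diagonal entries of $\Gamma$ modulo~$\varpi$. By~\eqref{eq:commute} we have $g_iq^{s_i}=\varphi(g_i)$. The element $g_iq^{-s_i/(p-1)}$ is therefore fixed by~$\varphi$, so it lies in~$\F$. It is congruent to~$1$ modulo the maximal ideal of~$\cO_C^\flat$, so $g_i=q^{s_i/(p-1)}$. Since $q-1=c\delta$ in~$\cO_C^\flat$, the matrix $\Theta_0$ is triangular with diagonal entries $s_ic_0/(p-1)=-s_ic_0$.

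Put $t_i=-s_i$. Comparing the two computations proves~(2). By~(a), the $i$th graded piece of $\Lambda/\varpi$ is spanned by $y\,u^{-s_i/(p-1)}$ times the $i$th basis vector, for some $y\in\Fpbar\otimes_\Fp\F$. Thus $I_\Qp\cap G_\infty$ acts on it by~$\omega^{t_i}$. This group surjects onto tame inertia, which proves~(1).

Finally, suppose that some $s_i$ is zero and that $r_2>0$. Then $\Phi$ is not nilpotent modulo $(u,\varpi)$, so by~(c) the slope zero part $D_0$ of $\Dcris(V)$ is nonzero. The jumps of the Hodge filtration are the $r_i\ge0$. By weak admissibility all the jumps of $D_0$ are zero, so $D_0$ is one-dimensional and is itself weakly admissible. It corresponds to an unramified line in~$V$, which proves~(3).
\end{proof}

\subsection{The group \texorpdfstring{$\GSp_4$}{GSp(4)}}\label{subsec:gsp4}
Fix $1\le k\le p-2$, and let $\sigmabar$ be a representation of $G_\Qp$ on a two-dimensional $\Fpbar$-vector space~$W$ such that
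\[\sigmabar|_{I_\Qp}\cong\begin{pmatrix}\omega^k&*\\0&1\end{pmatrix}\quad\text{is non-split.}\]
Let $W_1\subset W$ be the unique $I_\Qp$-stable line. Let $U$ be a two-dimensional $\Fpbar$-vector space with a nondegenerate symmetric form. Together with a nonzero alternating form on~$W$, this makes $W\otimes U$ a symplectic space. For each unramified $\gamma:G_\Qp\to\GO(U)$ we obtain
\[\rhobar_\gamma=\sigmabar\otimes\gamma:G_\Qp\to\GSp_4(\Fpbar),\]
and $\rhobar_\gamma|_{I_\Qp}$ is independent of~$\gamma$.

\begin{thm}\label{thm:gsp4}
If $\rhobar_\gamma$ has a crystalline lift to $\GSp_4(\Zpbar)$ with Hodge--Tate weights $\{0,k,p-1,p-1+k\}$, then $\gamma$ preserves each of the two isotropic lines in~$U$. The converse holds provided that $\sigmabar$ is not tr\`es ramifi\'ee.
\end{thm}

\begin{proof}
Let $V$ be such a lift, and apply Proposition~\ref{prop:congruence}. Two of the $t_i$ lie in $\{0,p-1\}$ and the other two lie in $\{k,p-1+k\}$, and their sum is $2(p-1)+2k$. If none of them were $p-1+k$, they would be $p-1,p-1,k,k$. This is impossible, as one of them must be divisible by~$p$. So $V$ contains a stable line $\ell$ of Hodge--Tate weight $p-1+k$.

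The similitude character has Hodge--Tate weight $p-1+k$, so $V/\ell^\perp$ is unramified. It follows that $\ell^\perp/\ell$ has Hodge--Tate weights $\{k,p-1\}$, and that its reduction has inertial characters $\omega^k$ and~$1$. The only multiple of $p-1$ in $[k,p-1]$ is $p-1$. By Proposition~\ref{prop:congruence} again, $\ell^\perp/\ell$ contains a line on which $I_\Qp$ acts by~$\cyclo^{p-1}$.

Intersecting with $\Zpbar^4$ and reducing, we find a $G_\Qp$-stable line $\ellbar\subset W\otimes U$ on which $I_\Qp$ acts by~$\omega^k$, such that $\ellbar^\perp/\ellbar$ has a nonzero vector fixed by~$I_\Qp$. We must have $\ellbar=W_1\otimes x$ for some $\gamma$-stable line $x\subset U$, and then
\[\ellbar^\perp=W_1\otimes U+W\otimes x^\perp.\]
If $x$ were not isotropic we would have $U=x\oplus x^\perp$, and hence $\ellbar^\perp/\ellbar\cong W\otimes x^\perp$. This has no nonzero vector fixed by~$I_\Qp$. So $x$ is isotropic, and $\gamma$ preserves both isotropic lines.

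For the converse, write $\gamma=\ur(a)\oplus\ur(b)$ in a basis of isotropic vectors, and let $\tilde a,\tilde b$ be the Teichm\"uller lifts. Since $\sigmabar$ is not tr\`es ramifi\'ee, it has a crystalline lift $\sigma$ with Hodge--Tate weights $\{0,k\}$. (This is classical, and is also a case of \cite[Prop.~2.1.10]{GHLS17}.) The representation $\cyclo^{p-1}\ur(\tilde a)\oplus\ur(\tilde b)$ lifts~$\gamma$ and acts by similitudes on the hyperbolic plane. Its tensor product with $\sigma$ is the required lift.
\end{proof}

Taking $\gamma$ to be trivial, and then to be $\ur(z)$ with $z$ a reflection, gives the case $H=\GSp_4$ of Theorem~\ref{thmB}.

\subsection{Groups not of type \texorpdfstring{$A$}{A}}\label{subsec:general}
We first find a replacement for the pair of isotropic lines. Given a homomorphism $\iota:\SL_2\to H$, put
\[\nu(a)=\iota\begin{pmatrix}a&0\\0&a^{-1}\end{pmatrix},\qquad v=\iota\begin{pmatrix}1&1\\0&1\end{pmatrix}.\]
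Let $H_0$ be the centraliser of~$\nu$, which is a Levi subgroup of~$H$. If $\nu\in X_*(T)$, then $B_0=B\cap H_0$ is a Borel subgroup of~$H_0$, and $H_0/B_0$ is closed in~$\cB$. We write $\cF\subset H_0/B_0$ for the closed locus of Borel subgroups containing~$v$. The centraliser $Z$ of~$\iota$ acts on~$\cF$.

\begin{prop}\label{prop:springer}
Suppose that $H$ has a simple factor which is not of type~$A$. Then over~$\Qbar$ there is a homomorphism $\iota$ with $\nu\in X_*(T)$ and $v\in B$, and an element $z\in Z\cap H^\der$ which has no fixed point on~$\cF$.
\end{prop}

\begin{proof}
We may assume that $H$ is simple and adjoint. Indeed, we can take $\iota$ and $z$ to be trivial on the other factors of the adjoint group, and lift them to~$H^\der$; the lifts commute because $\SL_2$ is connected. We are also free to choose the pair $T\subset B$ after~$\iota$, as all such pairs are conjugate.

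Write $e=\log v$, and write $\mathfrak h_j$ for the weight~$j$ space of $\nu$ in $\mathfrak h=\Lie H$, and similarly for subalgebras. By the representation theory of $\mathfrak{sl}_2$ we have $[\mathfrak h_0,e]=\mathfrak h_2$. Thus the $H_0$-orbit of $e$ is open in~$\mathfrak h_2$, and the stabiliser of $e$ is~$Z$. The fibre over~$e$ of the natural map
\[H_0\times^{B_0}\mathfrak b_2\to\mathfrak h_2\]
is~$\cF$. The source is irreducible, and therefore so is the preimage $Y=H_0\times^Z\cF$ of the open orbit, provided that it is nonempty.

Suppose first that $H$ is not of type~$G_2$. Then we can choose $\iota$ to be the principal $\SL_2$ of a Levi subgroup~$M$, in such a way that $Z$ is disconnected. The following table, which is taken from \cite[\S13.1]{Car85}, gives such a choice.
\[
\begin{array}{c|c|c|c}
H& e& M& Z\\\hline
B_n\ (n\ge2)&(3,1^{2n-2})&B_1&\Or_{2n-2}\\
C_n\ (n\ge2)&(2^2,1^{2n-4})&A_1&(\Or_2\times\Sp_{2n-4})/\{\pm1\}\\
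D_n\ (n\ge4)&(3^2,1^{2n-6})&A_2&\mathrm{S}(\Or_2\times\Or_{2n-6})/\{\pm1\}\\
F_4,E_6,E_7,E_8&A_2&A_2&\text{two components}
\end{array}
\]
Since $\iota$ is principal in~$M$, the centraliser of $\nu$ in $M$ is a maximal torus~$T$, and $Z\cap M$ is the centre $S$ of~$M$. The group $S$ is connected because $H$ is adjoint. Choose a cocharacter of $S$ with centraliser~$M$, and let $P=MN$ be the associated parabolic subgroup. This cocharacter takes values in the reductive group~$Z^\circ$. Hence $Z\cap P=S\ltimes(Z\cap N)$ is connected, and is a parabolic subgroup of~$Z^\circ$.

Let $B\subset P$ be the preimage of the Borel subgroup of $M$ which contains~$v$. Then $B_0=P\cap H_0$ and $\mathfrak b_2=\mathfrak p_2$. As $\mathfrak p$ is an $\mathfrak{sl}_2$-module we have $[\mathfrak p_0,e]=\mathfrak p_2$, so the $H_0$-orbit in~$Y$ of the point $B\in\cF$ is open. On the other hand the $Z$-orbit of $B$ in $\cF$ is $Z/(Z\cap P)$, which is complete, so this $H_0$-orbit is also closed. Since $Y$ is irreducible, we conclude that $\cF=Z/(Z\cap P)$. In particular $\cF$ maps equivariantly onto $Z/Z^\circ$, and any $z\in Z\setminus Z^\circ$ will do.

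Now suppose that $H$ is of type~$G_2$, with short and long simple roots $\alpha$ and~$\beta$. Take $e$ to be subregular, so that $\langle\alpha,\nu\rangle=0$ and $\langle\beta,\nu\rangle=2$. The roots in $\mathfrak h_2$ are $\beta+j\alpha$ for $0\le j\le3$. As a representation of the derived group of~$H_0$ it is the space of binary cubic forms, and $e$ is a cubic with distinct roots. Let $B$ be the Borel subgroup whose roots are obtained from the positive ones by replacing $\beta$ by~$-\beta$. Then $\mathfrak b_2$ is a $B_0$-stable hyperplane, so it consists of the cubics vanishing at the base point of $H_0/B_0\cong\mathbb P^1$. Thus $\cF$ is the set of three roots of~$e$, and after conjugating $\iota$ by $H_0$ we may assume that $v\in B$. Since $Y$ is irreducible, $Z$ acts transitively on~$\cF$. A transitive subgroup of $S_3$ contains a $3$-cycle, which gives the required~$z$.
\end{proof}

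\begin{thm}\label{thm:general}
Suppose that $H$ has connected centre, and has a simple factor which is not of type~$A$. For all sufficiently large~$p$ there are $\rhobar_+,\rhobar_-:G_\Qp\to H^\der(\Fpbar)$ which agree on~$I_\Qp$, and $\mu\in X_*(T)$ with $0<\langle\alpha,\mu\rangle<p$ for all simple roots~$\alpha$, such that $\rhobar_+$ has a crystalline lift to $H(\Zpbar)$ with Hodge--Tate cocharacter~$\mu$ and $\rhobar_-$ does not.
\end{thm}

\begin{proof}
We begin by making some choices which are independent of~$p$. Take $\iota$ and $z$ as in Proposition~\ref{prop:springer}, and spread them out over a ring of $S$-integers in a number field. The fixed locus of $z$ on $\cF$ is a scheme of finite type with empty generic fibre. So for large~$p$ we obtain $\iota$ and $z$ over~$\Fpbar$, still commuting, such that $z$ has no fixed point on $\cF(\Fpbar)$.

As the centre of $H$ is connected, there is a $y\in X_*(T)$ such that for each simple root~$\alpha$ we have $\langle\alpha,y\rangle=1$ if $\langle\alpha,\nu\rangle\le0$, and $\langle\alpha,y\rangle=0$ otherwise. Let $V$ be an irreducible representation of $H_\Q$ whose highest weight $\lambda$ is regular, so that $\cB$ is the orbit of the highest weight line in~$\mathbb P(V)$. Let $\xi_1=\lambda,\xi_2,\dots,\xi_n$ be the weights of~$V$, with multiplicity. Choose an integer $R\ge1$ bounding all of the $|\langle\xi_i,\nu\rangle|$ and $|\langle\xi_i,y\rangle|$, and set $k=2R+1$.

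Now let $p$ be large, and put
\[\mu=k\nu+(p-1)y.\]
Then $0<\langle\alpha,\mu\rangle<p$ for all simple~$\alpha$. Let $\sigmabar:G_\Qp\to\SL_2(\Fp)$ be upper triangular and non-split, with diagonal characters $(\omega^k,\omega^{-k})$. Since $\omega^{2k}$ is ramified, $\sigmabar$ is wildly ramified. Define
\[\rhobar_+=\iota\circ\sigmabar,\qquad\rhobar_-=\rhobar_+\cdot\ur(z).\]
These agree on~$I_\Qp$, and $\rhobar_+$ takes values in~$B$, with diagonal part $\nu\circ\omega^k=\mu\circ\omega$.

We first lift~$\rhobar_+$. The successive obstructions to lifting it to a $B$-valued representation with diagonal part $\mu\circ\cyclo$ lie in $H^2(G_\Qp,\mathfrak n)$, where $\mathfrak n$ is the Lie algebra of the unipotent radical of~$B$. The Jordan--H\"older factors of $\mathfrak n$ are the characters $\omega^{k\langle\alpha,\nu\rangle}$ for $\alpha>0$. Since $k>1$ and $p$ is large, none of these is~$\omega$. By Tate duality $H^2(G_\Qp,\mathfrak n)=0$, so such a lift $\rho_+$ exists.

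Fix a faithful representation of~$H$, independently of~$p$. Since $\mu$ is regular and dominant, the weight filtration of $\mu$ on this representation is stable under~$\rho_+$, which acts by $\cyclo^j$ on the graded piece of weight~$j$. The representation is therefore ordinary, and so semistable~\cite{PR94}, with Frobenius eigenvalues~$p^{-j}$. Modulo $p-1$, the differences between the integers~$j$ that occur are bounded multiples of~$k$, so none of them is equal to~$1$. Hence the monodromy operator vanishes, and $\rho_+$ is crystalline with Hodge--Tate cocharacter~$\mu$.

Suppose for a contradiction that $\rhobar_-$ has a crystalline lift $\rho$ with Hodge--Tate cocharacter~$\mu$. We apply Proposition~\ref{prop:congruence} to the action of $\rho$ on $V\otimes\Qpbar$. The Hodge--Tate weights are
\[h_i=k\langle\xi_i,\nu\rangle+(p-1)\langle\xi_i,y\rangle,\]
and $h_1$ is strictly larger than the others. After reordering the~$t_i$ we can write
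\[t_i=k\langle\xi_i,\nu\rangle+(p-1)m_i\qquad(m_i\in\Z).\]
We may assume that $p>2R(k+1)$. Since $|t_i|\le kR+(p-1)R$, it follows that $|m_i|\le R$. For some~$i$ we have $t_i\equiv h_1\pmod p$, that is,
\[k\langle\xi_i-\lambda,\nu\rangle\equiv m_i-\langle\lambda,y\rangle\pmod p.\]
The two sides differ by at most $2R(k+1)$, so they are equal. The right hand side has absolute value less than~$k$, so both are zero. Thus $t_i=h_1$, and $V\otimes\Qpbar$ contains a $G_\Qp$-stable line $\ell$ of Hodge--Tate weight~$h_1$.

Write the cocharacter defined by the Hodge--Tate decomposition as $\mu_\HT=g\mu g^{-1}$, with $g\in H(C)$. Its weight $h_1$ space in $V\otimes C$ is $\ell\otimes C$, and is also the translate by~$g$ of the highest weight line. So $\ell$ lies in~$\cB$, and its stabiliser $B'$ is a Borel subgroup containing the image of~$\rho$. Moreover $B'_C=gB_Cg^{-1}$, so the diagonal part of $\mu_\HT$ with respect to $B'$ is~$\mu$. The diagonal part of $\rho$ is crystalline, because every algebraic representation of $B'$ is a subquotient of the restriction of one of~$H$. It therefore agrees with $\mu\circ\cyclo$ on~$I_\Qp$. As $\cB$ is proper, we can reduce $B'$ to a Borel subgroup $B''$ of $H_{\Fpbar}$. This contains the image of~$\rhobar_-$, and the diagonal part of $\rhobar_-|_{I_\Qp}$ with respect to $B''$ is $\nu\circ\omega^k$.

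Let $a$ generate the image of~$\omega^k$. As $\sigmabar$ is wildly ramified, $\sigmabar(I_\Qp)$ contains $\bigl(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\bigr)$ and $\diag(a,a^{-1})$. So $B''$ contains $v$ and~$\nu(a)$, and the image of $\nu(a)$ under $B''\to T$ is~$\nu(a)$. The order of $a$ is at least $(p-1)/k$. For large~$p$, the connected centraliser of $\nu(a)$ is therefore~$H_0$, and an element of the Weyl group which fixes $\nu(a)$ also fixes~$\nu$. A maximal torus of $B''$ containing $\nu(a)$ lies in~$H_0$, so $B''$ is $H_0$-conjugate to $wBw^{-1}$ for some $w$ in the Weyl group. This $w$ fixes $\nu(a)$, hence fixes~$\nu$, and so lies in the Weyl group of~$H_0$. We conclude that $B''\in\cF(\Fpbar)$.

In particular $B''$ contains $\nu(\Gm)$ and~$v$, and hence the image of~$\rhobar_+$. Since it also contains the image of~$\rhobar_-$, it contains~$z$. Thus $z$ fixes a point of $\cF(\Fpbar)$, a contradiction.
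\end{proof}

\subsection{Connected centralisers and \texorpdfstring{$\GL_n$}{GL(n)}}\label{subsec:gln}
Suppose that $\rhobar,\rhobar':G_K\to H(\Fpbar)$ agree on~$I_K$. Then
\[z=\rhobar'(\Frob_K)\,\rhobar(\Frob_K)^{-1}\]
lies in the centraliser of $\rhobar(I_K)$. In this subsection $Z$ denotes this centraliser, with its reduced structure. The next result shows that obstructions of the kind found above can only come from $Z/Z^\circ$. The specialisation argument at the end of the proof is of the type used by Koll\'ar and Szab\'o in the appendix to~\cite{RY00}.

\begin{prop}\label{prop:connected}
Suppose that $z\in Z^\circ$, and that $\rhobar$ takes values in a Borel subgroup~$B_1$. Then $\rhobar'$ takes values in a Borel subgroup $B_2$ such that the diagonal parts of $\rhobar|_{I_K}$ with respect to $B_1$ and $B_2$ are equal.
\end{prop}

\begin{proof}
Let $X\subset\cB$ be the closure of the $Z^\circ$-orbit of~$B_1$. Containing the finite group $\rhobar(I_K)$ with a given diagonal part is a closed condition on a Borel subgroup, and is invariant under~$Z$. It is therefore enough to find a point of $X$ fixed by $s'=\rhobar'(\Frob_K)$. Put $s=\rhobar(\Frob_K)$, which normalises~$Z^\circ$, and choose $m\ge1$ with $s^m=(s')^m=1$.

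Let $L_0$ be the perfect closure of $\Fpbar((t))$. By Kummer and Artin--Schreier--Witt theory it has a cyclic extension $L$ of degree~$m$. Let $\beta$ generate $\Gal(L/L_0)$. The action $\beta*g=s\beta(g)s^{-1}$ on $Z^\circ(L)$ defines a form of $Z^\circ$ over~$L_0$. The element $z$ defines a cocycle for this action, since
\[z\,(\beta*z)\cdots(\beta^{m-1}*z)=(s')^ms^{-m}=1.\]
The field $L_0$ is perfect of dimension at most one, so every connected linear algebraic group over it has trivial~$H^1$, by Steinberg's theorem \cite[Thm.~1.9]{Ste65}. Hence $z=g(\beta*g)^{-1}$ for some $g\in Z^\circ(L)$; that is, $s'\beta(g)=gs$.

The point $x=g\cdot B_1\in X(L)$ then satisfies $s'\beta(x)=gs\cdot B_1=x$. The $t$-adic valuation extends uniquely to~$L$, and $\beta$ acts trivially on the residue field~$\Fpbar$. Since $X$ is proper, $x$ specialises to a point of $X(\Fpbar)$, and this point is fixed by~$s'$.
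\end{proof}

Fix integers $h_{\kappa,1}>\dots>h_{\kappa,n}$ for each $\kappa:K\hookrightarrow\Qpbar$. A crystalline representation $G_K\to\GL_n(\Zpbar)$ is \emph{ordinary of weight~$h$} if it has a complete increasing stable flag whose $i$th graded piece has $\kappa$-labelled Hodge--Tate weight $h_{\kappa,i}$ for all $\kappa$ and~$i$.

\begin{thm}\label{thm:gln}
Let $\rhobar,\rhobar':G_K\to\GL_n(\Fpbar)$ agree on~$I_K$. Suppose that there is no finite unramified $K'/K$ for which $\rhobar|_{G_{K'}}$ has a two-dimensional tr\`es ramifi\'ee subquotient. Then $\rhobar$ has an ordinary crystalline lift of weight~$h$ if and only if $\rhobar'$ does.
\end{thm}

\begin{proof}
The two representations agree over some finite unramified extension, and a tr\`es ramifi\'ee representation remains so after unramified base change. The hypothesis is therefore symmetric, and it suffices to prove one implication. Suppose that $\rhobar$ has an ordinary crystalline lift of weight~$h$, with graded pieces $\chi_1,\dots,\chi_n$.

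The group $Z$ is the group of units of a finite-dimensional algebra, so it is connected. By Proposition~\ref{prop:connected}, $\rhobar'$ has a complete stable flag $\{\Ubar_i\}$ whose graded pieces $\Vbar_i$ agree with the $\chibar_i$ on~$I_K$. Each $\Vbar_i$ lifts to an unramified twist $V_i$ of~$\chi_i$. Let $c_i\in H^1(G_K,\Hom(\Vbar_i,\Ubar_{i-1}))$ be the class of~$\Ubar_i$, and put $X_i=\Hom(\Ubar_{i-1},\Vbar_i(1))$. By \cite[Prop.~2.1.10]{GHLS17}, if each $c_i$ is orthogonal under Tate duality to the group of unramified classes $H^1_\ur(G_K,X_i)$, then $\rhobar'$ has a crystalline lift with a stable flag whose graded pieces are unramified twists of $V_1,\dots,V_n$, in this order. It remains to check the orthogonality.

Choose a finite unramified $K'/K$ such that $G_{K'}$ acts trivially on~$X_i^{I_K}$. Since $G_K/I_K$ has cohomological dimension one, the corestriction $H^1_\ur(G_{K'},X_i)\to H^1_\ur(G_K,X_i)$ is surjective. So any unramified class is of the form $\cores(f\cup\psi)$, where $f:\Ubar_{i-1}\to\Vbar_i(1)$ is $G_{K'}$-equivariant and $\psi\in H^1_\ur(G_{K'},\Fp)$ is nonzero. Its pairing with $c_i$ is, up to sign, the pairing over $K'$ of $\psi$ with $f_*c_i\in H^1(G_{K'},\Fpbar(1))$. This is a nonzero multiple of the valuation of~$f_*c_i$. If it were nonzero, then $\Ubar_i/\ker f$ would be a tr\`es ramifi\'ee subquotient of $\rhobar'|_{G_{K'}}$, contrary to hypothesis.
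\end{proof}

Although the existence of a stable flag with given inertial characters depends only on inertia for~$\GL_n$, it is not implied by the existence of an inertia-stable one. This has the following consequence.

\begin{prop}\label{prop:basechange}
Suppose that $2\le k\le p-2$, and let $K/\Qp$ be the unramified quadratic extension. There is a representation $\rhobar:G_\Qp\to\GL_4(\Fpbar)$ which has no crystalline lift with Hodge--Tate weights $\{0,k,p-1,p-1+k\}$, but such that $\rhobar|_{G_K}$ has a crystalline lift with these weights at both embeddings.
\end{prop}

\begin{proof}
By the Euler characteristic formula and Shapiro's lemma, $H^1(G_K,\omega^k)$ is the regular representation of $\Gal(K/\Qp)$. Choose a basis $c,c'$ which is permuted by this group. The classes $c,c'$ remain independent on~$I_K$. Let $\sigmabar_c,\sigmabar_{c'}$ be the corresponding extensions of~$1$ by~$\omega^k$, and put $\rhobar=\Ind_{G_K}^{G_\Qp}\sigmabar_c$. As $H^2(G_K,\omega^k)=0$, these extensions lift to extensions $\sigma_c,\sigma_{c'}$ of $1$ by~$\cyclo^k$, which are crystalline since $k\ge2$. Then $(\sigma_c\otimes\cyclo^{p-1})\oplus\sigma_{c'}$ is the required lift of $\rhobar|_{G_K}=\sigmabar_c\oplus\sigmabar_{c'}$.

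Suppose that $\rhobar$ has a crystalline lift $V$ with the given weights. As in the first paragraph of the proof of Theorem~\ref{thm:gsp4}, $V$ contains a stable line $\ell$ of weight $p-1+k$. The integers that Proposition~\ref{prop:congruence} attaches to $V/\ell$ must be $0,k,p-1$, so $V/\ell$ contains a stable line of weight $p-1$. Thus $\rhobar$ has a stable plane which on inertia is an extension of~$1$ by~$\omega^k$. Since $c$ and $c'$ are independent, the only inertia-stable planes of this kind are $\sigmabar_c$ and~$\sigmabar_{c'}$. These are exchanged by $\Frob_\Qp$, a contradiction.
\end{proof}

\section{Serre weights of Siegel modular forms}\label{sec:global}

\subsection{Galois representations and cohomology}\label{subsec:siegel}
From now on we assume that $p\ge5$, and we fix an isomorphism $\Qpbar\cong\mathbb C$. We say that an automorphic representation $\pi$ of $\GSp_4(\A_\Q)$ has \emph{weight} $(k_1,k_2)$, where $k_1\ge k_2\ge3$, if it has the same infinitesimal character as the holomorphic Siegel forms of that weight. It has \emph{level prime to~$p$} if $\pi_p$ is unramified. We use the following two standard facts. Both rely on Arthur's classification \cite{Art04,GT19}, which played no role in Section~\ref{sec:local}.

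\begin{itemize}
\item[(G1)] To a discrete automorphic representation $\pi$ of weight $(k_1,k_2)$ there is attached a semisimple representation $r_\pi:G_\Q\to\GL_4(\Qpbar)$. If $r_\pi$ is irreducible, then it preserves a symplectic form up to a character. If moreover $\pi$ has level prime to~$p$, then $r_\pi|_{G_\Qp}$ is crystalline, and we normalise it to have Hodge--Tate weights $\{0,k_2-2,k_1-1,k_1+k_2-3\}$. (See \cite{Wei05} and \cite[Thm.~3.5]{Mok14}.)
\item[(G2)] Let $\Pi$ be a regular algebraic cuspidal automorphic representation of $\GL_4(\A_\Q)$ which is of symplectic type, in the sense that a twist of its partial exterior square $L$-function has a pole at $s=1$. Then $\Pi$ is the transfer of a cuspidal $\pi$ such that $\pi_\infty$ is a holomorphic discrete series and $\pi$ is unramified wherever $\Pi$ is. (See \cite[Thm.~2.9.3]{BCGP21}.)
\end{itemize}
We say that an irreducible $\rbar:G_\Q\to\GSp_4(\Fpbar)$ \emph{arises from}~$\pi$ if it is isomorphic, as a four-dimensional representation, to the reduction of~$r_\pi$.

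Let $\Sh$ be the complex Siegel threefold of neat level $K^p\GSp_4(\Zp)$. Let $\m$ be the maximal ideal attached to $\rbar$ in the spherical Hecke algebra away from a sufficiently large finite set of primes. A \emph{Serre weight of}~$\rbar$ is an irreducible $\Fpbar$-representation $F$ of $\GSp_4(\Fp)$ such that $H^3(\Sh,F)_\m\ne0$ for some~$K^p$; cf.~\cite{HT13}.

The forms of weight $(p,3)$ contribute to the cohomology of the local system $\cV=\Sym^{p-3}\Zpbar^4$, where the twist of the standard representation is chosen to match the normalisation in~(G1). The highest weight of $\cV$ lies in the closure of the lowest alcove, so its reduction
\[F=\Sym^{p-3}\Fpbar^4\]
is irreducible \cite[II.5.6]{Jan03}.

\begin{lem}\label{lem:torsion}
Suppose that $\rbar$ is irreducible, and that there is a $g\in G_\Q$ such that $\rbar(g)$ is scalar and $\omega(g)\ne1$. If $F$ is a Serre weight of~$\rbar$, then $\rbar$ arises from a discrete automorphic representation of weight $(p,3)$ and level prime to~$p$.
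\end{lem}

\begin{proof}
We use the following theorem of Yang and Zhu \cite[Thm.~1.5]{YZ25}, which applies because $p$ exceeds the Coxeter number of~$\GSp_4$. Suppose that a neat level is hyperspecial at an odd prime $l\ne p$, and that no root takes the value $l\in\Fp$ on the Satake parameter of $\m$ at~$l$. Then the cohomology at that level with coefficients in~$\Fpbar$, localised at~$\m$, vanishes in degrees less than~$3$. The existence of $g$ and the Chebotarev density theorem provide infinitely many such primes~$l$, both for $\m$ and for its dual.

Apply this to the cover of $\Sh$ of full level~$p$. The Hochschild--Serre spectral sequence shows that $H^i(\Sh,F)_\m=0$ for $i<3$. The same argument for the duals of $F$ and~$\m$, together with Poincar\'e duality, shows that $H^i_c(\Sh,F)_\m=0$ for $i>3$.

The proper Levi subgroups of $\GSp_4$ are products of copies of $\GL_1$ and~$\GL_2$. Any system of Hecke eigenvalues in the mod~$p$ cohomology of the Borel--Serre boundary is induced from the cohomology of one of them, and so is attached to a reducible Galois representation (cf.\ the proof of \cite[Thm.~4.2]{NT16}). Thus $H^i_c(\Sh,F)_\m=H^i(\Sh,F)_\m$, and likewise for~$\cV$.

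It follows that $H^i(\Sh,F)_\m=0$ for $i\ne3$, so $H^3(\Sh,\cV)_\m$ is free, with reduction $H^3(\Sh,F)_\m$. If the latter is nonzero, then $\m$ is in the support of the interior cohomology of~$\cV[1/p]$. This cohomology is accounted for by discrete automorphic representations of weight $(p,3)$ and level prime to~$p$.
\end{proof}

\subsection{The counterexample}\label{subsec:example}
We globalise the representations of Section~\ref{subsec:gsp4} as tensor products. Siegel forms of this kind were constructed by Ramakrishnan and Shahidi~\cite{RS07}.

\begin{thm}\label{thm:global}
Suppose that $p\ge5$. There are irreducible representations $\rbar_+,\rbar_-:G_\Q\to\GSp_4(\Fpbar)$ with similitude character~$\omega$ such that the following hold.
\begin{enumerate}
\item $\rbar_+|_{I_\Qp}=\rbar_-|_{I_\Qp}$.
\item $\rbar_+$ and $\rbar_-$ arise from holomorphic Siegel cusp forms of level prime to~$p$, of weights $(p,3)$ and $(p^2,3)$ respectively.
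\item $\rbar_-$ does not arise from any discrete automorphic representation of weight $(p,3)$ and level prime to~$p$.
\item $F$ is a Serre weight of $\rbar_+$ and is not a Serre weight of~$\rbar_-$.
\end{enumerate}
\end{thm}

\begin{proof}
We first choose an elliptic curve $A/\Q$ with good ordinary reduction at~$p$, such that the representation $\sigmabar:G_\Q\to\GL_2(\Fp)$ on $A[p]$ is surjective and is non-split on~$I_\Qp$. To see that this is possible, note that by Serre--Tate theory the $p$-torsion of a lift to $\Zp$ of an ordinary curve over~$\Fp$ splits on inertia exactly when the lift is canonical modulo~$p^2$. So the conditions at~$p$ hold on a nonempty $p$-adically open set of Weierstrass equations. Surjectivity can then be arranged by Hilbert's irreducibility theorem with weak approximation.

Let $L_+$ and $L_-$ be imaginary quadratic fields in which $p$ is respectively split and inert. Choose ring class characters $\chibar_\pm:G_{L_\pm}\to\Fpbar^\times$ of order~$3$ and of conductor prime to~$p$. Then $\gamma_\pm=\Ind_{G_{L_\pm}}^{G_\Q}\chibar_\pm$ is an irreducible representation on a quadratic plane~$U$, with image $S_3\subset\Or(U)$, and it is unramified at~$p$. The two isotropic lines of $U$ are the eigenlines of~$G_{L_\pm}$. They are therefore preserved by $\gamma_+(\Frob_\Qp)$ and exchanged by $\gamma_-(\Frob_\Qp)$. Put
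\[\rbar_\pm=\sigmabar\otimes\gamma_\pm:G_\Q\to\GSp_4(\Fpbar).\]
These have similitude character~$\omega$, and satisfy~(1).

The group $\sigmabar(\ker\gamma_\pm)$ contains the perfect group $\SL_2(\Fp)$. It also contains $\sigmabar(I_\Qp)$, on which the determinant is surjective, so it is all of $\GL_2(\Fp)$. This has three consequences. First, $\rbar_\pm$ is irreducible. Secondly, there is an element $g$ for which $\rbar_\pm(g)$ is the scalar~$2$, and then $\omega(g)=4\ne1$, so Lemma~\ref{lem:torsion} applies. Thirdly, the symplectic form preserved by $\rbar_\pm$ up to a character is unique up to a scalar. Indeed, any such form is invariant under $\SL_2(\Fp)\otimes1$, so it is the product of the Weil pairing with a symmetric form on~$U$. That form spans an $S_3$-stable line in $\Sym^2U^\vee$, and there is only one such line.

We now prove~(2). Put $m_+=p-1$ and $m_-=p^2-1$. There is an algebraic Hecke character of~$L_\pm$, unramified above~$p$, whose $p$-adic realisation $\chi_\pm$ has Hodge--Tate weights $m_\pm$ and~$0$. On inertia above~$p$, its reduction is either trivial or the $m_\pm$th power of a fundamental character, which is again trivial. After twisting by a finite order character which is unramified above~$p$, we may therefore assume that $\chi_\pm$ lifts~$\chibar_\pm$. Then
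\[r_\pm=T_pA\otimes\Ind_{G_{L_\pm}}^{G_\Q}\chi_\pm\]
lifts~$\rbar_\pm$, and has Hodge--Tate weights $\{0,1,m_\pm,m_\pm+1\}$.

By the modularity of~$A$~\cite{BCDT01} and Rankin--Selberg functoriality~\cite{Ram00}, $r_\pm$ is attached to a regular algebraic automorphic representation $\Pi_\pm$ of $\GL_4(\A_\Q)$ which is unramified at~$p$. It is cuspidal by the criterion of~\cite{Ram00}, since $A$ does not have complex multiplication. Writing $\rho=\Ind\chi_\pm$, we have
\[\wedge^2r_\pm=(\Sym^2T_pA\otimes\det\rho)\oplus(\cyclo\otimes\Sym^2\rho),\]
and $\Sym^2\rho$ is the sum of $\Ind\chi_\pm^2$ and a character. So a twist of the exterior square $L$-function of $\Pi_\pm$ is the product of the zeta function with two unitary cuspidal $L$-functions, which do not vanish at $s=1$. Hence $\Pi_\pm$ is of symplectic type. By (G2) and~(G1), it comes from a holomorphic cusp form of weight $(m_\pm+1,3)$ and level prime to~$p$, as required.

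For~(3), suppose that $\rbar_-$ arises from some $\pi$ of weight $(p,3)$ and level prime to~$p$. Then $r_\pi$ is irreducible, so by~(G1) it is symplectic, and is crystalline at~$p$ with Hodge--Tate weights $\{0,1,p-1,p\}$. As $\rbar_-$ is irreducible, a stable lattice is self-dual after rescaling the form. By the uniqueness proved above, the reduction of the form is proportional to the given one. So a conjugate of $r_\pi$ is a lift of $\rbar_-$ to $\GSp_4(\Zpbar)$. Since $\gamma_-(\Frob_\Qp)$ exchanges the isotropic lines of~$U$, this contradicts Theorem~\ref{thm:gsp4} with $k=1$.

Finally, (2) shows that $H^3(\Sh,\cV)_\m\ne0$ for the ideal $\m$ attached to $\rbar_+$ and some~$K^p$. The reduction of this module embeds in $H^3(\Sh,F)_\m$, so $F$ is a Serre weight of~$\rbar_+$. It is not a Serre weight of~$\rbar_-$, by (3) and Lemma~\ref{lem:torsion}.
\end{proof}

\begin{rem}
The obstruction for $\rbar_-$ does not depend on our choice of globalisation. By Theorem~\ref{thm:gsp4}, no representation $G_\Q\to\GSp_4(\Fpbar)$ which agrees with $\rbar_-$ on $G_\Qp$ has a symplectic lift that is crystalline at~$p$ with Hodge--Tate weights $\{0,1,p-1,p\}$, however large its image.
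\end{rem}

\end{document}
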